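\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ve{\varepsilon}
\def\ind{\mathbf{1}}

\title{Sharp bounds for combinations of products of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to universal factors, the $L_1$-norm of every linear combination (with vector coefficients) of products
of independent nonnegative mean one random variables. This gives the optimal order of the constant in Lata{\l}a's
inequality for every distribution and removes its tail assumption. We also treat $L_p$-norms and show that the $L_p$-bounds
for sums of Riesz products hold for all $p>1$ under the lacunarity ratio $3$.
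\end{abstract}

\section{Introduction and Main Results}

For independent real r.v.'s $X_1,X_2,\ldots$ and vectors $v_0,\ldots,v_n$ in a real normed space $(F,\|\ \|)$ we write
\[
R_0:=1,\qquad R_i:=\prod_{j=1}^iX_j,\qquad S:=\sum_{i=0}^nv_iR_i .
\]
Our main case is the one in which
\begin{equation}
\label{ass}
X_1,X_2,\ldots \mbox{ are independent, } X_j\geq 0 \mbox{ and } \Ex X_j=1 .
\end{equation}
Then $\Ex\|S\|\leq\sum_i\|v_i\|$. Answering a question of Wojciechowski, Lata{\l}a \cite{La} proved the reverse bound
\begin{equation}
\label{rev}
\Ex\|S\|\geq c\sum_{i=0}^n\|v_i\|
\end{equation}
under three assumptions, uniform in $j$: $\Ex|X_j-1|\geq\mu>0$, $\Ex\sqrt{X_j}\leq\lambda<1$ and the tail condition
$\Ex|X_j-1|\ind_{\{X_j\geq A\}}\leq\mu/4$. His constant is $c=\mu^3/(512k)$, where $k$ satisfies
$2^{17}k\lambda^{2k-2}A\leq\mu^3(1-\lambda)^2$. Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT} extended the result to $L_p$-norms,
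again under tail conditions and with constants of the same type. Bonami, Lata{\l}a, Nayar and Tkocz \cite{BLNT} obtained
versions for Riesz products.

In this paper we find the right order of $c$ and, more generally, of $\Ex\|S\|$ itself. To begin with, the factor $1/k$
and two of the three assumptions can be dropped.

\begin{thm}
\label{thm:mu}
Assume \eqref{ass} and $\Ex|X_j-1|\geq\mu>0$ for all $j$. Then \eqref{rev} holds in every normed space with $c=\mu^3/112$.
If in addition $\Ex\sqrt{X_j}\leq\lambda<1$ for all $j$, then it holds with $c=\mu(1-\lambda)/20$.
\end{thm}

The remaining assumption is necessary, because $\Ex|R_j-R_{j-1}|=\Ex|X_j-1|$. We shall see that the power $\mu^3$ is optimal.

Our main result needs nothing beyond \eqref{ass}. It reduces the estimation of $\Ex\|S\|$ to sums of independent vectors.
Below $C$ denotes universal constants and $C_p$ constants depending only on $p$, which may change at each occurrence. We write
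$a\sim b$ if $a/C\leq b\leq Ca$, and $a\sim_pb$ if this holds with $C_p$. Put
\[
T_j:=\sum_{i=j}^nv_i,\qquad h_j:=1-\Ex\sqrt{X_j}\in[0,1),\qquad h(B):=\sum_{j\in B}h_j .
\]
Split $\{1,\ldots,n\}$, for instance greedily, into consecutive intervals $B_1,\ldots,B_{m+1}$ with
$1\leq h(B_b)\leq2$ for $b\leq m$ and $h(B_{m+1})<1$. We allow $m=0$ and $B_{m+1}=\emptyset$. Define
\[
z_0:=T_0,\qquad z_b:=\frac1{h(B_b)}\sum_{j\in B_b}h_jT_j\quad(1\leq b\leq m),\qquad z_{m+1}:=0 .
\]

\begin{thm}
\label{thm:main}
Assume \eqref{ass}. Then for any vectors $v_0,\ldots,v_n$ in any normed space,
\begin{equation}
\label{eq:main}
\Ex\bigg\|\sum_{i=0}^nv_iR_i\bigg\|\sim\sum_{b=0}^m\|z_b-z_{b+1}\|
+\sum_{b=1}^{m+1}\Ex\bigg\|\sum_{j\in B_b}(T_j-z_b)(X_j-1)\bigg\| .
\end{equation}
\end{thm}

In the i.i.d.\ case this identifies the best constant in \eqref{rev}. We denote by $Y^*$ the nonincreasing rearrangement of $|Y|$ on $(0,1)$.

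\begin{cor}
\label{cor:iid}
Let $X_1,X_2,\ldots$ be independent copies of a nondegenerate r.v.\ $X\geq0$ with $\Ex X=1$, and let $h:=1-\Ex\sqrt X$.
Let $c(X,F)$ be the largest $c$ such that \eqref{rev} holds for all $n$ and all $v_i\in F$. Then
\[
c(X,F)\sim h\quad\mbox{for every Hilbert space $F\neq\{0\}$, in particular for $F={\mathbb R}$,}
\]
and
\[
\inf_Fc(X,F)\sim c(X,\ell_\infty)\sim\int_0^h(X-1)^*(t)\,dt .
\]
\end{cor}

\noindent
{\bf Example.} Let $X=1\pm\mu$ with equal probabilities, $0<\mu\leq1$. Then $h\sim\mu^2$, so the best constant has order $\mu^2$
for scalar coefficients and $\mu^3$ for vector coefficients. For small $\mu$ the bound of \cite{La} has order at most
$\mu^5/\log(1/\mu)$.

\medskip
\noindent
{\bf Example.} Let $X=1+\cos U$ with $U$ uniform on $[0,2\pi]$. Then $\mu=2/\pi$, $\lambda=2\sqrt2/\pi$ and Theorem \ref{thm:mu} gives
$c>3\cdot10^{-3}$, compared with $2\cdot10^{-5}$ in \cite{La}.

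\medskip

The method applies to other moments and to signed variables. Here $X_j'$ is an independent copy of $X_j$.

\begin{thm}
\label{thm:allp}
Let $p>0$, $q:=\max\{p,1\}$, and let $X_1,X_2,\ldots$ be independent real r.v.'s with $\Ex|X_j|^p=1$ and
$\Ex|X_j|^{p/2}\leq\lambda<1$ for all $j$. Then $\nu:=\inf_j\Ex|X_j-X_j'|^p$ is at least $2(1-\lambda^2)$ if $p\leq2$ and at least
$(1-\lambda^{2/p})^p$ if $p\geq2$. Moreover, in every normed space,
\[
\frac{\nu(1-\lambda)}{5q4^q}\sum_{i=0}^n\|v_i\|^p\leq\Ex\|S\|^p\leq\Big(\frac{3q}{1-\lambda}\Big)^{q-1}\sum_{i=0}^n\|v_i\|^p .
\]
\end{thm}

Thus the two-sided bounds of \cite{DLNT} hold without the tail conditions imposed there. For $p>1$ there is also a counterpart of
Theorem \ref{thm:main}.

\begin{thm}
\label{thm:mainp}
Let $p>1$, assume \eqref{ass} and $\Ex X_j^p<\infty$ for all $j$. Put $t_0:=0$ and, as long as $t_{b-1}<n$, let $t_b$ be the least
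$t\leq n$ with $t>t_{b-1}$ and $\Ex R_t^p\geq2\Ex R_{t_{b-1}}^p$, or $t_b:=n$ if there is none. Then in every normed space
\[
\Ex\|S\|^p\sim_p\|T_0\|^p+\sum_{b\geq1}\Ex R_{t_{b-1}}^p\,\Ex\bigg\|\sum_{t_{b-1}<j\leq t_b}T_j(X_j-1)\bigg\|^p .
\]
\end{thm}

Finally, consider positive integers with $n_{j+1}/n_j\geq3$ and the Riesz products
\[
\bar R_0:=1,\qquad\bar R_i(t):=\prod_{j=1}^i(1+\cos(n_jt)).
\]
Integrals over the circle are taken with respect to the normalized Lebesgue measure. The question from \cite{La}, whether
$\int\|\sum_iv_i\bar R_i\|\geq c\sum_i\|v_i\|$ for all such sequences, was settled in \cite[Theorem 2]{BLNT} with
$c>3.1\cdot10^{-8}$. That proof transfers any constant valid for $X=1+\frac12\cos U$. For this variable one may take $\mu=1/\pi$ and
$\lambda=63/64$, so Theorem \ref{thm:mu} raises the constant to $2\cdot10^{-4}$. For $p>1$ an $L_p$-version was proved in
\cite[Theorem 1]{BLNT} under the condition $n_{j+1}/n_j\geq d_p$ with $d_p$ large, and the authors asked whether $d_p$ can be chosen
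independent of $p$. We show that $d_p=3$ suffices.

\begin{thm}
\label{thm:riesz}
If $1<p<\infty$ and $n_{j+1}/n_j\geq3$ for all $j$, then in every normed space
\[
\int\bigg\|\sum_{i=0}^nv_i\bar R_i\bigg\|^p\sim_p\sum_{i=0}^n\|v_i\|^p\int\bar R_i^p .
\]
\end{thm}

The lower bounds in \cite{La,DLNT} are proved by induction on $n$. We keep from \cite{La} the use of the geometric decay of
$\Ex\sqrt{R_i}$, but replace the induction by a random partition of unity whose $k$-th member does not depend on the variables in the
$k$-th window of indices. The accompanying change of measure resembles the decomposition of a random walk at its maximum, used for
perpetuities in \cite{ESZ}. Theorem \ref{thm:riesz} has a separate, Fourier-analytic proof.

Our constants in Theorems \ref{thm:mainp} and \ref{thm:riesz} degenerate as $p\to1+$, and we leave the following question open.

\medskip
\noindent
{\bf Problem.} Is there an analogue of Theorem \ref{thm:main} for $0<p<1$, with constants depending only on $p$?

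\section{Proof of Theorems \ref{thm:mu} and \ref{thm:allp}}
\label{sec:loc}

Only finitely many vectors are involved, so we may take $F$ finite dimensional. Throughout this section $p>0$, $q=\max\{p,1\}$ and
the $X_j$ are independent real r.v.'s with $\Ex|X_j|^p=1$. We write $R_{s,i}:=\prod_{j=s+1}^iX_j$, with $R_{s,s}=1$.

The first lemma is known in the theory of pairwise comparison matrices, see \cite{SM}.

\begin{lem}
\label{lem:recip}
Let $(a_{kl})$ be a square matrix with positive entries and $a_{kl}a_{lk}=1$ for all $k,l$. Then the numbers
$w_k:=(\sum_la_{kl})^{-1}$ satisfy $\sum_kw_k\leq1$.
\end{lem}

\begin{proof}
By the AM--GM inequality,
\[
\sum_kw_k=\sum_{k,l}w_k^2a_{kl}=\frac12\sum_{k,l}(w_k^2a_{kl}+w_l^2a_{lk})\geq\Big(\sum_kw_k\Big)^2 .\qedhere
\]
\end{proof}

Fix a finite family of nonempty intervals $I_k=\{s_k+1,\ldots,t_k\}\subset\{1,\ldots,n\}$. Let $G_{kl}$ be the set of integers lying
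strictly between $I_k$ and $I_l$; it is empty when the two intervals overlap or are adjacent. Define
\begin{equation}
\label{defM}
M:=\max_k\sum_l\prod_{j\in G_{kl}}\big(\Ex|X_j|^{p/2}\big)^{1/q} .
\end{equation}

\begin{lem}
\label{lem:weights}
For every $M'>M$ there are positive r.v.'s $w_k$ such that $\sum_kw_k\leq1$, $w_k$ is a function of $(X_j)_{j\notin I_k}$, and
\[
\Ex|R_{s_k}|^pw_k\geq1/M',\qquad\Ex|R_{s_k}|^pw_k^{1-q}\leq(M')^{q-1} .
\]
\end{lem}

\begin{proof}
For $\ve>0$ let $U_j:=(|X_j|^{p/2}+\ve)^{1/q}$. If $I_l$ lies to the right of $I_k$, put $a_{kl}:=\prod_{j\in G_{kl}}U_j$ and
$a_{lk}:=1/a_{kl}$. If the intervals overlap, put $a_{kl}:=1$. Let $w_k$ be given by Lemma \ref{lem:recip}. It does not depend on
$(X_j)_{j\in I_k}$, since $G_{kl}\cap I_k=\emptyset$.

Let $\Ex_k$ be the expectation with respect to the probability measure $|R_{s_k}|^pd\Pr$. Both $\Ex U_j^q$ and $\Ex|X_j|^pU_j^{-q}$
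are at most $\Ex|X_j|^{p/2}+\ve$. Using the first bound when $I_l$ is to the right of $I_k$ and the second when it is to the left, we get
\[
\Ex_ka_{kl}^q\leq\prod_{j\in G_{kl}}\big(\Ex|X_j|^{p/2}+\ve\big).
\]
So for small $\ve$ Minkowski's inequality gives $(\Ex_kw_k^{-q})^{1/q}\leq M'$. Both assertions now follow from Jensen's inequality.
\end{proof}

For an interval $I=\{s+1,\ldots,t\}$ put
\[
\delta(I):=\inf_{x,y\in F}\Ex\bigg\|x+\sum_{s<i<t}v_iR_{s,i}+yR_{s,t}\bigg\|^p .
\]
The next statement turns local estimates into global ones.

\begin{prop}
\label{prop:loc}
With $M$ as in \eqref{defM} we have
\begin{equation}
\label{loc1}
\Ex\|S\|^p\geq\frac1M\sum_k\delta(I_k).
\end{equation}
Moreover, if $\Delta_k=R_{s_k}\xi_k$, where the random vector $\xi_k$ is a function of $(X_j)_{j\in I_k}$, then
\begin{equation}
\label{loc2}
\frac1M\sum_k\Ex\|\Delta_k\|^p\leq\Ex\max_k\|\Delta_k\|^p\leq\Ex\Big(\sum_k\|\Delta_k\|\Big)^p\leq M^{q-1}\sum_k\Ex\|\Delta_k\|^p .
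\end{equation}
\end{prop}

\begin{proof}
Take $M'>M$ and the weights from Lemma \ref{lem:weights}. Fix $k$ and write $s=s_k$, $t=t_k$. On the event $\{R_s\neq0\}$,
\[
S=R_s\bigg(x+\sum_{s<i<t}v_iR_{s,i}+yR_{s,t}\bigg),\qquad x=\frac1{R_s}\sum_{i\leq s}v_iR_i,\quad y=\sum_{i\geq t}v_iR_{t,i}.
\]
Here $R_s,x,y$ and $w_k$ are functions of $(X_j)_{j\notin I_k}$. Integrating first over $(X_j)_{j\in I_k}$, we obtain
\[
\Ex w_k\|S\|^p\geq\delta(I_k)\Ex|R_s|^pw_k\geq\delta(I_k)/M'.
\]
Summing over $k$ and letting $M'\to M$ gives \eqref{loc1}.

The vector $\xi_k$ is independent of $(R_{s_k},w_k)$, and $\Ex\|\Delta_k\|^p=\Ex\|\xi_k\|^p$. Hence \eqref{loc2} follows in the same way
from the pointwise bounds
\[
\sum_kw_k\|\Delta_k\|^p\leq\max_k\|\Delta_k\|^p,\qquad\Big(\sum_k\|\Delta_k\|\Big)^p\leq\sum_kw_k^{1-q}\|\Delta_k\|^p .
\]
The second one is H\"older's inequality for $p>1$ and subadditivity for $p\leq1$.
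\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
For $p\leq2$ we have $|X_j-X_j'|^p\geq(|X_j|^{p/2}-|X_j'|^{p/2})^2$, which gives $\nu\geq2(1-\lambda^2)$. For $p\geq2$ Jensen's
inequality gives
\[
\|X_j-X_j'\|_p\geq\big\||X_j|-\Ex|X_j|\big\|_p\geq1-\Ex|X_j|\geq1-\lambda^{2/p}.
\]

Multiplying $S$ by a new independent copy of $X_1$ does not change $\Ex\|S\|^p$ and shifts the indices by one. We may also append a zero
coefficient. So we may assume that $v_0=v_n=0$.

Recall that $\|a+b\|^p\leq2^{q-1}(\|a\|^p+\|b\|^p)$. Writing $u(X_j-X_j')=(a+uX_j)-(a+uX_j')$, we get
\begin{equation}
\label{onestep}
\nu\|u\|^p\leq2^q\,\Ex\|a+uX_j\|^p\quad\mbox{for all }a,u\in F .
\end{equation}
Let $D:=\Ex\|x+v_kX_k+yX_kX_{k+1}\|^p$. Applying \eqref{onestep} conditionally on $X_k$, and then conditionally on $X_{k+1}$, gives
$\nu\|y\|^p\leq2^qD$ and $\nu\Ex\|v_k+yX_{k+1}\|^p\leq2^qD$. Therefore $\nu\|v_k\|^p\leq4^qD$, that is,
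\[
\delta(\{k,k+1\})\geq4^{-q}\nu\|v_k\|^p .
\]
For the intervals $I_k=\{k,k+1\}$, $1\leq k\leq n-1$, the set $G_{kl}$ has $(|k-l|-2)_+$ elements, so
\begin{equation}
\label{Mpairs}
M\leq3+\frac2{1-\lambda^{1/q}}\leq\frac{5q}{1-\lambda}.
\end{equation}
The lower bound now follows from \eqref{loc1}. For the upper bound we apply \eqref{loc2} with $I_k=\{k\}$ and $\xi_k=v_kX_k$. In this case
$M\leq1+2/(1-\lambda^{1/q})\leq3q/(1-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Take $p=1$. Jensen's inequality gives $\nu\geq\mu$, so the second assertion is contained in Theorem \ref{thm:allp}. By the
Cauchy--Schwarz inequality,
\[
\mu^2\leq\Ex(\sqrt{X_j}-1)^2\,\Ex(\sqrt{X_j}+1)^2\leq8\big(1-\Ex\sqrt{X_j}\big),
\]
so we may always take $\lambda=1-\mu^2/8$. Since $\mu\leq2$, the first bound in \eqref{Mpairs} gives $M\leq3+16/\mu^2\leq28/\mu^2$.
The preceding proof yields \eqref{rev} with $c=\mu/(4M)\geq\mu^3/112$.
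\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mainp}}

In this section we assume \eqref{ass} and put $Y_j:=X_j-1$. Summation by parts gives
\begin{equation}
\label{abel}
S=T_0+\sum_{j=1}^nT_jR_{j-1}Y_j .
\end{equation}
For $p\geq1$ let $\varphi_p(y):=y^2$ if $|y|\leq1$ and $\varphi_p(y):=|y|^p$ otherwise. Since $\varphi_1(x-1)\leq6(\sqrt x-1)^2$ for
$x\geq0$, we have
\begin{equation}
\label{phi}
\Ex\varphi_1(Y_j)\leq12h_j .
\end{equation}
We also use the contraction principle in the form
\begin{equation}
\label{contr}
\Big\|\sum_j\alpha_ju_jY_j\Big\|_p\leq2\max_j|\alpha_j|\,\Big\|\sum_ju_jY_j\Big\|_p\qquad(\alpha_j\in{\mathbb R},\ u_j\in F,\ p\geq1),
\end{equation}
where $\|\ \|_p$ is the norm of $L_p(F)$. For $\alpha_j\in\{0,1\}$ the left-hand side is at most $\|\sum_ju_jY_j\|_p$ by Jensen's
inequality. This extends to $\alpha_j\in[0,1]$ by convexity, and \eqref{contr} follows by splitting $\alpha_j$ into positive and
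negative parts.

We begin with three facts on sums of independent vectors. Let $\kappa_j:=\int_0^{h_j}Y_j^*(t)\,dt$.

\begin{lem}
\label{lem:sums}
Suppose that $\sum_{j\in B}h_j\leq4$, and let all sums below run over $B$. Then
\begin{itemize}
\item[(a)] $\Ex|\sum_jY_j|\leq C$;
\item[(b)] $\sum_jh_j\|u_j\|\leq C\Ex\|\sum_ju_jY_j\|$ in every Hilbert space, and
$\|\sum_jh_ju_j\|\leq C\Ex\|\sum_ju_jY_j\|$ in every normed space;
\item[(c)] $\sum_j\kappa_j\|u_j\|\leq10\,\Ex\|\sum_ju_jY_j\|$ in every normed space.
\end{itemize}
\end{lem}

\begin{proof}
(a) Split $Y_j$ according to whether $|Y_j|\leq1$ and center both parts. Estimate the first sum in $L_2$ and the second in $L_1$,
using \eqref{phi}.

(b) In a Hilbert space, symmetrization and the Khintchine--Kahane inequality (see \cite{LT}) give
$\Ex(\sum_j\|u_j\|^2Y_j^2)^{1/2}\leq C\Ex\|\sum_ju_jY_j\|$. Let $g_j:=(\sqrt{X_j}-1)/(\sqrt{X_j}+1)$. Then $|g_j|\leq1$,
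$g_j^2\leq Y_jg_j=(\sqrt{X_j}-1)^2$ and $\Ex Y_jg_j=2h_j$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_j\|u_j\|^2Y_j^2\Big)^{1/2}\geq\sum_j\|u_j\|Y_jg_j\Big(1+\sum_{i\neq j}g_i^2\Big)^{-1/2}.
\]
By independence and Jensen's inequality the mean of the right-hand side is at least $\frac23\sum_jh_j\|u_j\|$. The second claim
follows from the scalar case by applying a norming functional of $\sum_jh_ju_j$.

(c) Symmetrization gives $\Ex\max_j\|u_jY_j\|\leq2\Ex\|\sum_ju_jY_j\|$. Enlarging the probability space, choose events $A_j$ with
$\Pr(A_j)=h_j$ and $\Ex|Y_j|\ind_{A_j}=\kappa_j$, such that the pairs $(Y_j,\ind_{A_j})$ are independent. Then
\[
\max_j\|u_jY_j\|\geq\sum_j\|u_j\||Y_j|\ind_{A_j}\Big(1+\sum_{i\neq j}\ind_{A_i}\Big)^{-1},
\]
and the mean of the right-hand side is at least $\frac15\sum_j\kappa_j\|u_j\|$.
\end{proof}

Next we show that the factors $R_{j-1}$ in \eqref{abel} may be omitted when the sequence is short, in the sense that
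\begin{equation}
\label{short}
p=1\mbox{ and }\sum_{j=1}^nh_j\leq4,\qquad\mbox{or}\qquad p>1,\ \Ex R_{n-1}^p\leq2\mbox{ and }\Ex X_n^p<\infty .
\end{equation}

\begin{lem}
\label{lem:max}
Assume \eqref{short}. Let $0<\rho\leq1$, $\theta_j\in[0,2\rho]$ and $W_j:=\prod_{i\leq j}(1+\theta_iY_i)$, with $W_0=1$. Then
$\Ex\max_{j<n}|W_j-1|^p\leq C_p\sqrt\rho$.
\end{lem}

\begin{proof}
Note that $(W_j)$ is a martingale. First let $p=1$. Since $Y_j\geq-1$ and $\theta_j\leq2$, we have
$(1+\theta_jY_j)_-\leq\varphi_1(Y_j)$. Thus $\Ex|1+\theta_jY_j|\leq1+24h_j$ and $\Ex|W_j|\leq C$. Put $A:=\Ex\max_{j<n}|W_j-1|<\infty$.
Davis' inequality \cite{Da} bounds the mean of the maximal function of a martingale started at zero by $C$ times the mean of its square
function. Therefore
\begin{align*}
A&\leq C\rho\,\Ex\Big(\sum_{j<n}W_{j-1}^2Y_j^2\Big)^{1/2}\\
&\leq C\rho\,\Ex\Big(\max_{j<n}|W_j|\sum_{j<n}|W_{j-1}|Y_j^2\ind_{\{|Y_j|\leq1\}}\Big)^{1/2}
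+C\rho\sum_{j<n}\Ex|W_{j-1}||Y_j|\ind_{\{|Y_j|>1\}}\\
&\leq C\rho\big((1+A)^{1/2}+1\big),
\end{align*}
where the last step uses the Cauchy--Schwarz inequality, independence and \eqref{phi}. This implies $A\leq C$, and then $A\leq C\rho$.

Now let $p>1$. Then $|1+y|^p-1-py\sim_p\varphi_p(y)$ for all real $y$. Hence
\[
\sum_{j<n}\Ex\varphi_p(Y_j)\leq C_p\sum_{j<n}(\Ex X_j^p-1)\leq C_p(\Ex R_{n-1}^p-1)\leq C_p .
\]
Moreover $\varphi_p(\theta_jy)\leq C_p\rho\,\varphi_p(y)$, so
\[
\Ex|W_{n-1}|^p\leq\prod_{j<n}\big(1+C_p\rho\,\Ex\varphi_p(Y_j)\big)\leq1+C_p\rho .
\]
Since $\Ex W_{n-1}=1$, we get $\Ex\varphi_p(W_{n-1}-1)\leq C_p\rho$. As $|y|^p\leq\varphi_p(y)^{1/2}+\varphi_p(y)$, it follows that
$\Ex|W_{n-1}-1|^p\leq C_p\sqrt\rho$. Doob's maximal inequality completes the proof.
\end{proof}

The following comparison uses two standard devices: decoupling by random selectors (see \cite{dlPG}) and the noise operator.

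\begin{prop}
\label{prop:comp}
Assume \eqref{short}. Then for any $u_1,\ldots,u_n$ in a normed space,
\[
\Big\|\sum_{j=1}^nu_jR_{j-1}Y_j\Big\|_p\sim_p\Big\|\sum_{j=1}^nu_jY_j\Big\|_p .
\]
\end{prop}

\begin{proof}
Let $V:=\sum_ju_jY_j$ and, for $0<\rho\leq1$,
\[
V_\rho:=\sum_ju_jY_j\prod_{i<j}(1+\rho Y_i).
\]
We have to compare $V_1$ with $V$. Let $\eta_j$ be independent, uniform on $\{0,1\}$ and independent of $(X_j)$. Put
$W_j:=\prod_{i\leq j}(1+2\rho(1-\eta_i)Y_i)$. Averaging over $\eta$ gives
\[
V_\rho-V=2\,\Ex_\eta\sum_j\eta_j(W_{j-1}-1)u_jY_j .
\]
Condition on $\eta$ and on the variables $Y_i$ with $\eta_i=0$. Then the numbers $\eta_j(W_{j-1}-1)$ are fixed, and the sum involves only
the remaining variables $Y_j$. Jensen's inequality, \eqref{contr} and Lemma \ref{lem:max} yield
\begin{equation}
\label{close}
\|V_\rho-V\|_p\leq4\Big\|\max_{j<n}|W_j-1|\Big\|_p\|V\|_p\leq C_p\rho^{1/(2p)}\|V\|_p .
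\end{equation}
Taking $\rho=1$ gives $\|V_1\|_p\leq C_p\|V\|_p$.

For the opposite bound, independently for each $j$, keep $X_j$ with probability $\rho$ and otherwise replace it by an independent copy.
The new sequence has the same distribution as $(X_j)$. Since $V_1$ is affine in each $Y_j$, the conditional expectation of the new version
of $V_1$ given $(X_j)$ equals $\rho V_\rho$. Hence $\|V_1\|_p\geq\rho\|V_\rho\|_p$. By \eqref{close} we can choose $\rho$, depending only
on $p$, so that $\|V_\rho\|_p\geq\frac12\|V\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B_b=\{t_{b-1}+1,\ldots,t_b\}$ with $t_0=0$. From \eqref{abel} we get
\[
S=\sum_{b=0}^m(z_b-z_{b+1})R_{t_b}+\sum_{b=1}^{m+1}R_{t_{b-1}}\sum_{j\in B_b}(T_j-z_b)R_{t_{b-1},j-1}Y_j .
\]
The upper bound for $\Ex\|S\|$ follows from the triangle inequality, independence and Proposition \ref{prop:comp} applied to each block.

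For the lower bound we add four independent variables $X_{-1},X_0,X_{n+1},X_{n+2}$, each equal to $4$ with probability $1/4$ and to $0$
otherwise. They have mean one and $h_j=1/2$. The vector $X_{-1}X_0S$ has the same $L_1$-norm as $S$. It is a combination of the partial
products of the extended sequence in which all new coefficients vanish, so $T_{-1}=T_0$ and $T_{n+1}=T_{n+2}=0$. Put $B_0:=\{-1,0\}$ and
add $n+1,n+2$ to $B_{m+1}$. This does not change the right-hand side of \eqref{eq:main}. Now for every $0\leq b\leq m+1$ we have
$1\leq h(B_b)\leq2$, and
\begin{equation}
\label{mean}
z_b=\frac1{h(B_b')}\sum_{j\in B_b'}h_jT_j\quad\mbox{for some }B_b'\subset B_b\mbox{ with }h(B_b')\geq1 .
\end{equation}

We apply Proposition \ref{prop:loc} with $p=1$ to the intervals $I_b:=B_b\cup B_{b+1}$, $0\leq b\leq m$. For each block,
$\prod_{j\in B_b}\Ex\sqrt{X_j}\leq e^{-1}$. Thus $M\leq3+2/(1-e^{-1})<7$ and
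\begin{equation}
\label{sumdelta}
\Ex\|S\|\geq\frac17\sum_{b=0}^m\delta(I_b).
\end{equation}

Fix $b$ and write $I_b=\{s+1,\ldots,t\}$. For $x,y\in F$ and $z:=T_t-y$, summation by parts gives
\[
x+\sum_{s<i<t}v_iR_{s,i}+yR_{s,t}=x'+\sum_{j\in I_b}(T_j-z)R_{s,j-1}Y_j
\]
with a nonrandom $x'\in F$. Any centered vector $V$ satisfies $\Ex\|V\|\leq\Ex\|x'+V\|+\|x'\|\leq2\Ex\|x'+V\|$. Since $h(I_b)\leq4$,
Proposition \ref{prop:comp} shows that
\[
\inf_{z\in F}D(z)\leq C\delta(I_b),\qquad\mbox{where }D(z):=\Ex\Big\|\sum_{j\in I_b}(T_j-z)Y_j\Big\| .
\]
Let $l\in\{b,b+1\}$ and $z\in F$. Restricting the sum in $D(z)$ to a subset of $I_b$ does not increase its $L_1$-norm. So \eqref{mean}
and Lemma \ref{lem:sums}(b) give
\[
\|z_l-z\|\leq\Big\|\sum_{j\in B_l'}h_j(T_j-z)\Big\|\leq CD(z),
\]
and then Lemma \ref{lem:sums}(a) gives
\[
\Ex\Big\|\sum_{j\in B_l}(T_j-z_l)Y_j\Big\|\leq D(z)+\|z_l-z\|\,\Ex\Big|\sum_{j\in B_l}Y_j\Big|\leq CD(z).
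\]
Taking the infimum over $z$ we obtain
\[
\|z_b-z_{b+1}\|+\Ex\Big\|\sum_{j\in B_{b+1}}(T_j-z_{b+1})Y_j\Big\|\leq C\delta(I_b).
\]
It remains to sum over $0\leq b\leq m$ and use \eqref{sumdelta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iid}]
Put $\kappa:=\int_0^h(X-1)^*(t)\,dt\leq2$. Since $v_i=T_i-T_{i+1}$, with $T_0=z_0$ and $T_{n+1}=0=z_{m+1}$, we have
\[
\sum_{i=0}^n\|v_i\|\leq\sum_{b=0}^m\|z_b-z_{b+1}\|+2\sum_{b=1}^{m+1}\sum_{j\in B_b}\|T_j-z_b\| .
\]
Theorem \ref{thm:main} and parts (b), (c) of Lemma \ref{lem:sums} now give $c(X,F)\geq h/C$ in Hilbert spaces and
$c(X,F)\geq\kappa/C$ in all spaces.

For the upper bounds let $r:=\lfloor1/h\rfloor$, so that $\frac12\leq rh\leq1$. For unit vectors $u_j$ consider
$S=\sum_{j=1}^ru_j(R_{2j}-R_{2j-1})$. The norms of its coefficients sum to $2r$, so Proposition \ref{prop:comp} gives
\[
c(X,F)\leq Ch\,\Ex\Big\|\sum_{j=1}^ru_jY_{2j}\Big\| .
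\]
If all $u_j$ are equal, Lemma \ref{lem:sums}(a) yields $c(X,F)\leq Ch$. If they are the coordinate vectors of $\ell_\infty$, then with
$\tau:=(X-1)^*(h)$ the last expectation equals
\[
\Ex\max_{j\leq r}|Y_{2j}|\leq\tau+r\,\Ex(|X-1|-\tau)_+\leq\frac1h\big(h\tau+\Ex(|X-1|-\tau)_+\big)=\frac\kappa h .
\]
Hence $c(X,\ell_\infty)\leq C\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mainp}]
Let $I_b:=\{t_{b-1}+1,\ldots,t_b\}$ and $\Delta_b:=\sum_{j\in I_b}T_jR_{j-1}Y_j$, so that $S=T_0+\sum_b\Delta_b$. Each block satisfies
\eqref{short}. By Proposition \ref{prop:comp} it is thus enough to show that
\[
\Ex\|S\|^p\sim_p\|T_0\|^p+\sum_b\Ex\|\Delta_b\|^p .
\]
For every block except possibly the last, the product $V:=\prod_{j\in I_b}X_j$ has $\Ex V=1$ and $\Ex V^p\geq2$. H\"older's inequality gives
$\Ex V^{p/2}\leq(\Ex V^p)^\gamma$ with $\gamma:=(p-2)_+/(2p-2)<1/2$, so
\[
\Ex V^{p/2}\leq2^{\gamma-1/2}(\Ex V^p)^{1/2}.
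\]
Hence \eqref{loc2}, applied to the normalized variables $X_j/\|X_j\|_p$ and the intervals $I_b$, holds with $M\leq C_p$. Its last inequality gives
the upper bound. The lower bound follows from its first inequality, since $\|T_0\|\leq\Ex\|S\|$ and, by Doob's inequality,
$\Ex\max_b\|\Delta_b\|^p\leq C_p\Ex\|S\|^p$.
\end{proof}

\section{Proof of Theorem \ref{thm:riesz}}

In this section $p>1$, $p':=p/(p-1)$ and
\[
\bar R_{k,l}(t):=\prod_{j=k+1}^l(1+\cos(n_jt)),\qquad Z_k:=\int\bar R_k^p,\qquad
\bar S:=\sum_{i=0}^nv_i\bar R_i .
\]
We set $T_{n+1}:=0$. For $k\geq0$ let $K_k$ be the Fej\'er kernel of degree $L-1$, where $L:=\lceil n_{k+1}/2\rceil$. It is even and
nonnegative, $\int K_k=1$, $K_k(0)=L$, and its frequencies have modulus less than $n_{k+1}/2$.

\begin{lem}
\label{lem:fejer}
For $0\leq k\leq l\leq n$ we have
\begin{itemize}
\item[(a)] $\bar R_k\leq4K_k*\bar R_k$;
\item[(b)] $K_k*\bar R_l=K_k*\bar R_k$ and $K_k*(\bar S\cos(n_{k+1}\,\cdot))=\frac12T_{k+1}K_k*\bar R_k$;
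\item[(c)] $K_k*\bar R_{k,l}=1$ and $K_k*\bar R_{k,l}^{1/2}\leq(23/24)^{l-k}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The degree of $\bar R_k$ is $n_1+\cdots+n_k<n_{k+1}/2$. So for fixed $x$ the function $t\mapsto\bar R_k(x-t)K_k(t)$ is a nonnegative
trigonometric polynomial of degree at most $2L-2$. Each of its Fourier coefficients is bounded in modulus by its mean. Evaluating at
$t=0$ gives $L\bar R_k(x)\leq(4L-3)K_k*\bar R_k(x)$.

(b) The frequencies of $\bar R_j-\bar R_{j-1}=\bar R_{j-1}\cos(n_jt)$ have moduli in $(n_j/2,3n_j/2)$, and these intervals are disjoint.
This gives the first identity. It also shows that in the sum $\bar S=T_0+\sum_jT_j\bar R_{j-1}\cos(n_jt)$ only the term $j=k+1$ contributes to the
second convolution. Now use $\cos^2u=\frac12+\frac12\cos2u$.

(c) If $\ve_{k+1},\ldots,\ve_l\in\{0,\pm1,\pm2\}$ are not all zero and $j$ is the last index with $\ve_j\neq0$, then
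\[
\Big|\sum_i\ve_in_i\Big|\geq n_j-2\sum_{k<i<j}n_i\geq n_{k+1},
\]
where the last inequality follows by induction on $j$. Hence for any trigonometric polynomial $g$ of degree at most $2$,
\[
K_k*\prod_{j=k+1}^lg(n_j\,\cdot)=\Big(\int g\Big)^{l-k}.
\]
We apply this to $g=1+\cos$ and to $g=1+\frac12\cos-\frac1{12}\cos^2\geq\sqrt{1+\cos}$. (The last elementary bound is also used in \cite{BLNT}.)
\end{proof}

The next statement says that the normalized products $f_k:=Z_k^{-1/p}\bar R_k$ are almost disjointly supported.

\begin{prop}
\label{prop:disj}
With $\sigma:=(23/24)^{1/p'}<1$ we have, for $0\leq k\leq l\leq n$,
\[
\int\min\{f_k,f_l\}^p\leq20\cdot4^p\sigma^{l-k}.
\]
\end{prop}

\begin{proof}
Let $H:=K_k*\bar R_k^{p-1}$. By Jensen's inequality $H^{p'}\leq K_k*\bar R_k^p$. Parts (a) and (b) of Lemma \ref{lem:fejer} give
\begin{equation}
\label{HR}
\frac14Z_k\leq\int\bar R_k^{p-1}\,(K_k*\bar R_l)=\int H\bar R_l .
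\end{equation}
H\"older's inequality then shows that $Z_k^{1/p}\leq4Z_l^{1/p}$. To improve this, put $G:=\min\{1,\bar R_{k,l}\}$. Then
$\bar R_l\leq(\bar R_k+\bar R_l)G$ and $G^{p'}\leq\bar R_{k,l}^{1/2}$. By Lemma \ref{lem:fejer}(c),
\[
\int(HG)^{p'}\leq\int\bar R_k^p\,\big(K_k*\bar R_{k,l}^{1/2}\big)\leq(23/24)^{l-k}Z_k .
\]
So \eqref{HR} and H\"older's inequality yield $\frac14Z_k\leq(Z_k^{1/p}+Z_l^{1/p})\sigma^{l-k}Z_k^{1/p'}$, whence
\[
(Z_k/Z_l)^{1/p}\leq20\sigma^{l-k}.
\]
Next, $\bar R_k^p\leq4^pK_k*\bar R_k^p$ by Lemma \ref{lem:fejer}(a), so part (c) gives $\int\bar R_k^p\bar R_{k,l}\leq4^pZ_k$. Therefore
\[
\int\min\{f_k,f_l\}^p\leq\int f_k^{p-1}f_l=Z_k^{-1/p'}Z_l^{-1/p}\int\bar R_k^p\bar R_{k,l}\leq4^p(Z_k/Z_l)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Partition the circle into measurable sets $E_0,\ldots,E_n$ such that $f_l=\max_kf_k$ on $E_l$. By Proposition \ref{prop:disj},
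\begin{equation}
\label{offdiag}
\int_{E_l}f_k^p\leq C_p\sigma^{|k-l|}.
\end{equation}
Put $a_k:=\|v_k\|Z_k^{1/p}$. Minkowski's inequality on each $E_l$, followed by Young's convolution inequality, gives the upper bound:
\[
\int\|\bar S\|^p\leq C_p\sum_l\Big(\sum_ka_k\sigma^{|k-l|/p}\Big)^p\leq C_p\sum_ka_k^p .
\]

By \eqref{offdiag} there is an integer $d$, depending only on $p$, such that the sets $E_k':=\bigcup_{|l-k|\leq d}E_l$ satisfy
$\int_{E_k'}f_k^p\geq1/2$. Every point lies in at most $2d+1$ of them, so
\begin{equation}
\label{maxbound}
\sum_ka_k^p\leq2(2d+1)\int\max_k\big(\|v_k\|\bar R_k\big)^p .
\end{equation}
Let $\Phi:=\max_kK_k*\|\bar S\|$. Parts (a) and (b) of Lemma \ref{lem:fejer} show that $\|T_{k+1}\|\bar R_k\leq8\Phi$ pointwise. Since
$v_k=T_k-T_{k+1}$, $\bar R_k\leq2\bar R_{k-1}$ for $k\geq1$ and $T_0=\int\bar S$, we get
\[
\max_k\|v_k\|\bar R_k\leq24\Phi+\int\|\bar S\| .
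\]
The maximal operator of the Fej\'er means is bounded on $L_p$ for $p>1$ \cite[Chapter IV]{Z}, so $\int\Phi^p\leq C_p\int\|\bar S\|^p$.
Together with \eqref{maxbound} this gives the lower bound.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLNT} A.~Bonami, R.~Lata{\l}a, P.~Nayar and T.~Tkocz, \emph{Bounds on moments of weighted sums of finite Riesz products},
J. Fourier Anal. Appl. 26 (2020), arXiv:1805.10918.

\bibitem{DLNT} E.~Damek, R.~Lata{\l}a, P.~Nayar and T.~Tkocz, \emph{Two-sided bounds for $L_p$-norms of combinations of products of
independent random variables}, Stochastic Process. Appl. 125 (2015), 1688--1713.

\bibitem{Da} B.~Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970), 187--190.

\bibitem{dlPG} V.~H.~de la Pe\~na and E.~Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, New York, 1999.

\bibitem{ESZ} N.~Enriquez, C.~Sabot and O.~Zindy, \emph{A probabilistic representation of constants in Kesten's renewal theorem},
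Probab. Theory Related Fields 144 (2009), 581--613.

\bibitem{La} R.~Lata{\l}a, \emph{$L_1$-norm of combinations of products of independent random variables}, Israel J. Math. 203 (2014),
295--308, arXiv:1305.4406.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{SM} W.~E.~Stein and P.~J.~Mizzi, \emph{The harmonic consistency index for the analytic hierarchy process},
European J. Oper. Res. 177 (2007), 488--497.

\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
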